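# The Cooling Time of Dimer Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An error in a tiling by lozenges is an edge shared by two lozenges of the same orientation. The cooling process repeatedly performs a flip, chosen uniformly among those which do not increase the number of errors. Fernique and Regnault conjectured that, for a hexagonal domain with $n$ tiles, the worst expected number of flips needed to remove all errors is of order $n^2$. They obtained bounds of orders $n^{3/2}$ and $n^{5/2}$. We show that the exponent is indeed $2$: the worst expected number of flips lies between $cn^2/\log n$ and $Cn^2\log n$. The upper bound holds in every simply connected domain.

## 1. Introduction

Tilings subject to matching rules are a standard model of quasicrystals. One proposed explanation of how such a structure forms is that a disordered tiling gradually repairs itself by local rearrangements of tiles, called *flips*. Bodini, Fernique, and Regnault formulated this as a Markov chain, the *cooling process* [2], and analysed it for binary words [3].

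We consider the planar case introduced in [9], that of *dimer tilings*, or tilings by lozenges. Two adjacent lozenges of the same orientation form an error. At each step the process performs a random flip which does not increase the number of errors, and it stops when no error is left. Fernique and Regnault bounded the worst expected number of steps by $O(n^{5/2})$, where $n$ is the number of tiles. For hexagonal domains they observed the lower bound $\Omega(n^{3/2})$, and their simulations led them to conjecture the order $\Theta(n^2)$. We know of no later improvement of either bound. The obstacle, described in [9], is that a tiling may consist of about $\sqrt n$ islands piled on top of each other, and the upper islands can prevent the lower ones from shrinking. Their proof therefore removes one level at a time.

Much more is known about the reversible chain in which all flips are allowed. Luby, Randall, and Sinclair [14] and Wilson [19] studied variants that flip a whole tower of cubes at once. For single flips, mixing in time $L^{2+o(1)}$ in a domain of diameter $L$ is known for planar boundary conditions [6] and for smooth limit shapes [13]. It was recently proved for the hexagon by Aggarwal and Toninelli [1]. The cooling process, however, is irreversible, and we need to know when it reaches one particular tiling.

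Our main result (Theorem 2.4) closes the polynomial gap on both sides. The worst expected number of steps is $O(n^2\log n)$ in every domain. It is $\Omega(n^2/\log n)$ in every domain containing a disc of radius proportional to $\sqrt n$. This determines the exponent and proves the conjecture up to one logarithmic factor in each direction. We do not remove these factors.

Section 2 contains the definitions and the main theorem, and Section 3 restates the process in terms of cubes. The lower bound, which is the easier part, is proved in Section 4. Section 5 develops the tools on plane partitions needed for the upper bound. We apply them to a single low mound in Section 6 and to arbitrary domains in Section 7. Section 8 lists some open problems.

## 2. Background and statement of main result

A *lozenge* is the union of two adjacent triangles of the unit triangular grid. An *error* in a tiling by lozenges is an edge shared by two tiles which are translates of each other. If a vertex belongs to exactly three tiles, these tiles form a hexagon, and a *flip* replaces them by the other tiling of that hexagon.

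We fix an error-free tiling of the plane. It is obtained by tiling the plane with unit hexagons and cutting all of them into three lozenges in the same way. A *domain* $D$ is a simply connected union of $n\ge2$ of its tiles. Each tiling of $D$ is continued outside $D$ by the fixed tiling, so errors may also lie on the boundary of $D$. With this convention the errors form closed curves, as they do in [9].

**Definition 2.1.** A flip inside $D$ is *allowed* if it does not increase the number of errors. At each step, the *cooling process* performs a flip chosen uniformly among the allowed ones. We let $T$ be the number of steps made before no allowed flip remains. The *cooling time* $\widehat T(D)$ is the maximum of $\mathbb E\,T$ over all initial tilings of $D$.

**Example 2.2.** The *hexagonal domain* of order $N$ consists of a unit hexagon and the $N$ rings of unit hexagons around it. It has $n=3(3N^2+3N+1)$ tiles and contains a disc of radius $N$.

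The following is known.

**Theorem 2.3** ([9]). *The cooling process almost surely stops, and it stops at the error-free tiling. Moreover $\widehat T(D)=O(n^{5/2})$, and $\widehat T(D)=\Omega(n^{3/2})$ for hexagonal domains.*

We use only the first assertion. Our main result is the following.

**Theorem 2.4.** *There is an absolute constant $C$ such that every domain $D$ with $n$ tiles satisfies*
$$\widehat T(D)\le Cn^2\log n .$$
*For each $\alpha>0$ there is $c>0$ such that, if $n$ is large enough and $D$ contains a disc of radius $\alpha\sqrt n$, then*
$$\widehat T(D)\ge \frac{cn^2}{\log n}.$$
*In particular, $\widehat T(D)=n^{2+o(1)}$ for hexagonal domains.*

The lower bound needs some assumption on $D$, since a thin domain may have only one tiling. It is proved by reading trajectories backwards (Proposition 4.1).

The upper bound has two parts. We first compare the process with a random plane partition which grows slowly through all levels at once. This removes a mound of width $\ell$ in continuous time $O(\ell^2\log\ell)$ (Proposition 6.1). We then show that any domain can be cleared in stages, where a stage of width $\ell$ clears an area of order $\ell^2$ (Lemma 7.2).

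## 3. Preliminaries and initial properties of the cooling process

We use the standard description of lozenge tilings by piles of cubes; see [17] and [9, §1]. A *cube* is an element $x\in\mathbb Z^3$, and its *level* is $h(x)=x_1+x_2+x_3$. We write $\|x\|=\max_i|x_i|$. The *neighbours* of $x$ are the six cubes $x+e_i-e_j$ with $i\ne j$. Projected along $(1,1,1)$, the solid cube $x+[0,1]^3$ becomes a unit hexagon, which we call the hexagon of $x$.

The error-free tiling is the projected boundary of $I_0=\{x: h(x)\le0\}$. The tilings of $D$ correspond to the down-sets $I\subseteq\mathbb Z^3$ such that $I\triangle I_0$ is finite and all its cubes have their hexagons in $D$. We identify a tiling with this set, and call its elements *present*. The *volume* of the tiling is $V(I)=|I\triangle I_0|$.

A flip adds or removes one cube. The errors correspond to the pairs of neighbours of which exactly one is present. If $x$ has $i$ present neighbours, then adding $x$ changes the number of errors by $6-2i$. Hence the allowed flips are given by the following rules, applied to the cubes whose hexagons lie in $D$.

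* **(A)** The cube $x$ may be added if all three cubes $x-e_i$ and at least three neighbours of $x$ are present.
* **(R)** The cube $x$ may be removed if none of the cubes $x+e_i$ and at most three neighbours of $x$ are present.

We let $F(I)$ be the number of allowed flips. The domain has $2n$ triangles, and so at most $n$ interior vertices. Thus a tiling admits at most $n$ flips, allowed or not.

It is convenient to run the process in continuous time. Each cube receives two independent Poisson clocks of rate $1$, at whose rings we attempt (A) and (R), respectively. The successive states then form the cooling process. If $\tau$ is the time at which $I_0$ is reached, we have
$$\mathbb E\,T=\mathbb E\int_0^\tau F(I(t))\,dt\le n\,\mathbb E\,\tau. \tag{1}$$

The two rules make sense for arbitrary sets of cubes, and the next lemma is read off directly from them. We say that $x$ itself, its neighbours, and the cubes $x\pm e_i$ are *relevant* to $x$.

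**Lemma 3.1 (Monotonicity).** *Suppose that each cube relevant to $x$ which belongs to $I$ also belongs to $J$. Attempt the same rule at $x$ in both sets. If afterwards $x\in I$, then also $x\in J$. This remains true if an addition to $I$ is refused.*

We call the cubes of level $1$ *sites*. They form a triangular lattice with graph distance $\|x-y\|$, and their hexagons tile the plane. The *shadow* of a cube $x$ of level $h\ge1$ is the set of sites $y\le x$. It is a connected set of $h(h+1)/2$ sites, each satisfying $\|x-y\|\le h-1$. If $x$ is present in a tiling, so is its shadow.

Finally, the map $I\mapsto\{e_1-x:x\notin I\}$ fixes $I_0$, exchanges (A) and (R), and rotates the domain by a half-turn. Statements about present cubes of positive level therefore have counterparts for absent cubes of non-positive level. In particular, the size of shadows shows that at most $n$ cubes of $I\triangle I_0$ lie over any vertex, whence $V(I)\le n^2$.

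## 4. Tilings of large volume

This section is devoted to the following bound, which holds for every initial tiling.

**Proposition 4.1.** *There is an absolute constant $c>0$ such that, starting from any tiling of volume $V$, we have $\mathbb E\,T\ge cV^2/(n\log n)$.*

We adapt the forward–backward martingale proof of Carne's bound for reversible chains [7, 16]. Our chain is not reversible, but it makes few irreversible steps.

*Proof.* We may assume $V\ge1$. Call a step *strict* if it decreases the number of errors. A tiling has at most $4n$ errors, so a trajectory has at most $2n$ strict steps. The last step is strict, and the reverse of a non-strict step is allowed.

Let $d(J)$ be the mean change of volume in one step from $J$, with $d(I_0)=0$. For a complete trajectory $J_0,\dots,J_s=I_0$, put
$$M=\sum_{i<s}\big(V(J_{i+1})-V(J_i)-d(J_i)\big),\qquad M^*=\sum_{i<s}\big(V(J_i)-V(J_{i+1})-d(J_{i+1})\big).$$
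Then $M^*-M=2V+d(J_0)\ge V$. Hence $M\le -V/2$ or $M^*\ge V/2$.

Fix an integer $t\ge V$ and let $\lambda=V/(2t)\le1/2$. By Hoeffding's lemma, a random variable $\xi\in\{-1,1\}$ satisfies $\mathbb E\,e^{\pm\lambda(\xi-\mathbb E\xi)}\le e^{\lambda^2/2}$. Applying this at each step gives
$$\mathbb P(T\le t,\ M\le -V/2)\le e^{-\lambda V/2+\lambda^2t/2}=e^{-V^2/(8t)}.$$

We turn to $M^*$. Fix the length $s\le t$ and the set $Z$ of indices $i$ for which the step $J_i\to J_{i+1}$ is strict. Since $s-1\in Z$, such a trajectory has probability
$$\prod_{i<s}\frac1{F(J_i)}\le\prod_{i<s,\ i\notin Z}\frac1{F(J_{i+1})}.$$
Multiply the right-hand side by $e^{\lambda M^*}$ and sum successively over $J_0,J_1,\dots,J_{s-1}$, forgetting that $J_0$ is prescribed. If $i\notin Z$, then $J_i$ is obtained from $J_{i+1}$ by an allowed flip, so the sum over $J_i$ contributes at most $e^{\lambda^2/2}$. If $i\in Z$, it contributes at most $ne^{2\lambda}\le3n$. Summing over $s$ and $Z$ and using Markov's inequality, we obtain altogether
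$$\mathbb P(T\le t)\le\big(1+t(1+3nt)^{2n}\big)\,e^{-V^2/(8t)}.$$

Now take $t=\lfloor 2cV^2/(n\log n)\rfloor$ with $c$ small, so that $t\le n^3$. If $t<V$, then $T>t$ always holds. Otherwise the first factor above is $e^{O(n\log n)}$, and the second is at most $e^{-n\log n/(16c)}$. In both cases $\mathbb P(T>t)\ge1/2$, provided $c$ is small enough. ∎

Suppose that $D$ contains a disc of radius $\alpha\sqrt n$, with $n$ large. Choose a cube $x$ of level $h=\lfloor\alpha\sqrt n/2\rfloor$ which projects within distance $1$ of the centre. Then $I_0\cup\{y:y\le x\}$ is a tiling of $D$ of volume $\binom{h+2}{3}$, which is of order $n^{3/2}$. Proposition 4.1 now gives the lower bound of Theorem 2.4.

## 5. Some results on plane partitions of bounded height

The results of this section do not involve the cooling process. Let $\mathbb N=\{0,1,\dots\}$, fix $H\ge1$, and let $\mathcal P$ be the set of finite down-sets of $\mathbb N\times\mathbb N\times\{0,\dots,H-1\}$. The $k$th *layer* of $\pi\in\mathcal P$ is the Young diagram $\{(j,m):(j,m,k)\in\pi\}$.

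For $\theta>0$ put $q=e^{-\theta}$, and let $\mathbb P_\theta(\pi)$ be proportional to $q^{|\pi|}$. For bounded $G$ we have
$$\frac{d}{d\theta}\,\mathbb E_\theta G=-\operatorname{Cov}_\theta(|\pi|,G). \tag{2}$$
By the FKG inequality [10] and approximation by finite boxes, an integrable increasing function and a bounded increasing function on $\mathcal P$ have non-negative covariance. In particular, increasing events become more likely as $\theta$ decreases.

For increasing $G$ define
$$\mathcal D_\theta(G)=\mathbb E_\theta\sum_{v\notin\pi,\ \pi\cup\{v\}\in\mathcal P}\big(G(\pi\cup\{v\})-G(\pi)\big).$$
Our aim is the following inequality.

**Proposition 5.1.** *Let $0<s_0<s_1$. There are $\varepsilon_0,C>0$ with the following property. Suppose that $\theta H\le\varepsilon_0$, and that $G:\mathcal P\to[0,1]$ is increasing and depends only on the cubes $(j,m,k)$ with $\theta j,\theta m\in[s_0,s_1]$. Then*
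$$\operatorname{Cov}_\theta(|\pi|,G)\le C\theta^{-2}\log(1/\theta)\,\mathcal D_\theta(G)+C\theta^4 .$$

Note that $\theta H\le\varepsilon_0$ also forces $\theta$ to be small.

### 5.1. The particles on a diagonal

Fix $d\ge0$. Let $\nu_k$ be the number of cells $(j,j+d)$ in the $k$th layer, and put $y_k=\nu_k+H-1-k$. We regard $y_0>\dots>y_{H-1}\ge0$ as the positions of $H$ *particles*. Their law is a limiting case of the $q$-Hahn ensemble, which is studied by means of difference operators in [5]. We derive the form that we need.

**Lemma 5.2.** *The probability of $(y_0,\dots,y_{H-1})$ is proportional to*
$$\prod_{k<k'}(q^{-y_k}-q^{-y_{k'}})^2\prod_kw(y_k),$$
*where $w(0)=1$ and*
$$\frac{w(y+1)}{w(y)}=\frac{q^{2y+d+1}}{(1-q^{y+1})(1-q^{y+d+1})}. \tag{3}$$

*Proof.* For a Young diagram, let $f(t)$ be the number of its cells with $m-j=t$. Consider the two paths $(f(t))_{t\ge d}$ and $(f(t)+\max(t,0))_{t\le d}$. Read away from $t=d$, they descend to $0$ by steps of size $0$ or $1$, starting from $f(d)$ and $f(d)+d$. Each such pair of paths comes from exactly one diagram. Give a descent at the $i$th step the weight $q^i$ on the first path, and $q^{i-1}$ on the second. The product of the weights is then a constant multiple of $q^{\text{area}}$.

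The total weight of the paths with $y$ descents is $q^yA(y)$ on the first side and $A(y)$ on the second, where
$$A(y)=\frac{q^{y(y-1)/2}}{(1-q)\cdots(1-q^y)}\quad(y\ge0),\qquad A(y)=0\quad(y<0).$$
Raise the paths of the $k$th layer by $H-1-k$. The layers are nested exactly when the raised paths are disjoint on each side. By the Lindström–Gessel–Viennot lemma [11], the required probability is proportional to
$$\det\big[q^{y_k-i}A(y_k-i)\big]_{0\le i,k<H}\ \det\big[A(y_k+d-i)\big]_{0\le i,k<H}.$$
We have $A(y-1)=q(q^{-y}-1)A(y)$, so $A(y-i)/A(y)$ is a polynomial of degree $i$ in $q^{-y}$. Both determinants thus reduce to Vandermonde determinants, and $w(y)$ is proportional to $q^yA(y)A(y+d)$. ∎

Let $\Pi$ be the orthogonal projection in $\ell^2(\mathbb N,w)$ onto the polynomials of degree less than $H$ in $u=q^{-y}$. Let $\chi_y=\mathbf 1_{\{y\}}/\sqrt{w(y)}$. We use the standard formula for ensembles of the form in Lemma 5.2 (see [12]): for every finite $Y\subseteq\mathbb N$,
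$$\mathbb P_\theta(\text{all points of }Y\text{ are occupied})=\det\big[\langle\Pi\chi_y,\Pi\chi_{y'}\rangle\big]_{y,y'\in Y}. \tag{4}$$
In particular, $y$ is occupied with probability $\max_P w(y)P(q^{-y})^2/\|P\|^2$, the maximum being over the non-zero polynomials of degree less than $H$.

### 5.2. Two estimates

The first estimate says that, when $\theta H$ is small, all the layers stay close to Vershik's limit shape $e^{-s}+e^{-t}=1$ for a single diagram [18].

**Lemma 5.3.** *Let $s,t>0$. There is $\varepsilon_0>0$ such that, if $\theta H\le\varepsilon_0$, the following holds with probability at least $1-\theta^{10}$.*

1. *If $e^{-s}+e^{-t}>1$, then $\pi$ contains all cubes with $\theta j\le s$ and $\theta m\le t$.*
2. *If $e^{-s}+e^{-t}<1$, then $\pi$ contains no cube with $\theta j\ge s$ and $\theta m\ge t$.*

*Proof.* By symmetry assume $s\le t$. Put $j=\lfloor s/\theta\rfloor$, $m=\lfloor t/\theta\rfloor$, and $d=m-j$. In the first case it suffices to exclude particles at all $y\le j$, since then $\nu_{H-1}>j$. In the second case it suffices to exclude them at all $y\ge j$, since then $\nu_0<j$. Below, $y$ denotes a position to be excluded.

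The ratio (3) is a decreasing function. As $\theta\to0$, its value at $j$ tends to $e^{-s-t}/((1-e^{-s})(1-e^{-t}))$. This limit is greater than $1$ in the first case and less than $1$ in the second. We can therefore fix $\delta\in(0,s/3)$ so that the following holds for small $\theta$, with $N=\lceil\delta/\theta\rceil$. In the first case the ratio is at least $e^\delta$ up to $j+2N$, and in the second it is at most $e^{-\delta}$ from $j-2N$ on.

Assume $\varepsilon_0\le\delta/4$. For $0\le i<H$ put $z_i=j\pm(N+i\lfloor N/H\rfloor)$, with the plus sign in the first case and the minus sign in the second. Then
$$w(y)\le e^{-\delta(N+|y-j|)}w(z_i),\qquad |q^{-y}-q^{-z_i}|\le C_1e^{\theta|y-j|},\qquad |q^{-z_i}-q^{-z_{i'}}|\ge\frac{\delta|i-i'|}{2H}.$$
Here and below the constants depend only on $s$ and $t$. For $\deg P<H$, Lagrange interpolation gives
$$|P(q^{-y})|\le\sum_{i<H}\frac{(2C_1He^{\theta|y-j|}/\delta)^{H-1}}{i!\,(H-1-i)!}\,|P(q^{-z_i})|\le C_2^He^{\theta H|y-j|}\max_i|P(q^{-z_i})|.$$
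As $\|P\|^2\ge w(z_i)P(q^{-z_i})^2$ for each $i$, the position $y$ is occupied with probability at most $C_2^{2H}e^{-\delta N}e^{-\delta|y-j|/2}$. For small $\varepsilon_0$, the sum over $y$ is $O(e^{-\delta^2/(2\theta)})$, and hence at most $\theta^{10}$. ∎

The second estimate shows that long runs of particles are rare.

**Lemma 5.4.** *Let $0<s_0<s_1$. There is $\varepsilon_0>0$ with the following property. If $\theta H\le\varepsilon_0$ and $\theta d\le s_1$, then any given $2r$ consecutive integers in $[s_0/\theta,(s_1+1)/\theta]$ are all occupied with probability at most $e^{-2r(r-1)}$.*

*Proof.* Put $b^+(y)=q^{2y+d+1}$ and $b^-(y)=(1-q^y)(1-q^{y+d})$, so that $b^-(0)=0$. By (3), the bounded operator
$$(\mathcal Af)(y)=b^+(y)\big(f(y)-f(y+1)\big)+b^-(y)\big(f(y)-f(y-1)\big)$$
is self-adjoint on $\ell^2(\mathbb N,w)$. A direct computation gives
$$\mathcal Au^i=(1-q^i)\big(u^i-(1+q^d)u^{i-1}+q^d(1-q^{1-i})u^{i-2}\big).$$
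No negative powers of $u$ occur for $i\ge0$. Thus $\mathcal A$ preserves the range of $\Pi$, where its eigenvalues are $1-q^i\in[0,\theta H]$ for $0\le i<H$. It follows that $\|\Pi\mathcal A^i\|\le(\theta H)^i$ for all $i$.

In the basis $(\chi_y)$ the operator is tridiagonal, with off-diagonal entries $-\sqrt{b^+(y)b^-(y+1)}$. On the given interval their absolute values are at least some $b_0=b_0(s_0,s_1)>0$. Let $y$ and $y+1$ be the two middle points of the run. Consider the two lists
$$\chi_y,\ \chi_{y+1},\ \mathcal A\chi_y,\ \mathcal A\chi_{y+1},\ \dots,\ \mathcal A^{r-1}\chi_y,\ \mathcal A^{r-1}\chi_{y+1}$$
and
$$\chi_y,\ \chi_{y+1},\ \chi_{y-1},\ \chi_{y+2},\ \dots,\ \chi_{y-r+1},\ \chi_{y+r}.$$
The first is obtained from the second by a triangular matrix. The two diagonal entries corresponding to $\mathcal A^i$ have absolute value at least $b_0^i$. Apply $\Pi$ to both lists and use Hadamard's inequality for the first. This bounds the determinant in (4) by
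$$\prod_{i<r}(\theta H/b_0)^{4i}=(\theta H/b_0)^{2r(r-1)}.$$
It remains to take $\varepsilon_0=b_0/e$. ∎

### 5.3. The covariance inequality

We now express a covariance through moves which add a tower of cubes. These are the tower moves of [14], used in one direction only, as in the growth dynamics of Borodin and Ferrari [4].

Let $\mathrm{Add}(\pi)$ be the set of cubes $(j,m,k)$ such that the cell $(j,m)$ can be added to the $k$th layer to give a Young diagram, regardless of the other layers. Define $\mathrm{Rem}(\pi)$ in the same way for removable cells. For $z=(j,m,k)\in\mathrm{Add}(\pi)$, put
$$\pi^z=\pi\cup\{(j,m,i):0\le i\le k\}\in\mathcal P.$$
Finally, let
$$\rho(j,m,k)=q^{k-(j+m)/2},\qquad \Phi(\pi)=\sum_{z\in\pi}\rho(z),\qquad \gamma=(q^{-1/2}-1)^2\ge\theta^2/4 .$$
We have $\Phi\le|\pi|q^{-|\pi|/2}$, and the generating series of plane partitions converges on $[0,1)$. Hence $\Phi$ is integrable.

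**Lemma 5.5.** *For every bounded $G$,*
$$\gamma\operatorname{Cov}_\theta(\Phi,G)=\mathbb E_\theta\sum_{z\in\mathrm{Add}(\pi)}\rho(z)\big(G(\pi^z)-G(\pi)\big).$$

*Proof.* Taking the mixed difference of the indicator function of a Young diagram $\lambda$, we find
$$(1-X)(1-Y)\sum_{(j,m)\in\lambda}X^jY^m=1-\sum_{\text{addable}}X^jY^m+XY\sum_{\text{removable}}X^jY^m .$$
Put $X=Y=q^{-1/2}$, apply this to the $k$th layer, multiply by $q^k$, and sum over $k$. This gives
$$q^{-1}\sum_{z\in\mathrm{Rem}(\pi)}\rho(z)-\sum_{z\in\mathrm{Add}(\pi)}\rho(z)=\gamma\Phi(\pi)-\sum_{k<H}q^k. \tag{5}$$
The sum over $\mathrm{Rem}(\pi)$ is at most $\Phi$, so all the terms are integrable.

For $z=(j,m,k)\in\mathrm{Add}(\pi)$, let $z'=(j,m,k')$ be the cube of $\pi^z\setminus\pi$ with the least third coordinate. The map $(\pi,z)\mapsto(\pi^z,z')$ is a bijection onto the pairs $(\pi',z')$ with $z'\in\mathrm{Rem}(\pi')$. Its inverse deletes the cubes $(j,m,i)$ with $i\ge k'$. Moreover,
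$$\mathbb P_\theta(\pi^z)\,q^{-1}\rho(z')=q^{k-k'+1}\,\mathbb P_\theta(\pi)\,q^{k'-k-1}\rho(z)=\mathbb P_\theta(\pi)\rho(z).$$
By (5), the right-hand side in the lemma is therefore $\mathbb E_\theta[G\cdot(\gamma\Phi-\sum_kq^k)]$. The choice $G=1$ shows that $\sum_kq^k=\gamma\,\mathbb E_\theta\Phi$. ∎

*Proof of Proposition 5.1.* We may assume $\theta H\le1/2$. Then $\rho\ge1/e$, so $e\Phi-|\pi|$ is increasing. The FKG inequality gives
$$\operatorname{Cov}_\theta(|\pi|,G)\le e\operatorname{Cov}_\theta(\Phi,G).$$
In Lemma 5.5, only the towers with $\theta j,\theta m\in[s_0,s_1]$ contribute, and for these $\rho(z)\le e^{s_1}$.

Add the cubes of $\pi^z\setminus\pi$ one at a time. This writes $G(\pi^z)-G(\pi)$ as a sum of non-negative terms $G(\sigma\cup\{v\})-G(\sigma)$, with $\sigma,\sigma\cup\{v\}\in\mathcal P$ and $\mathbb P_\theta(\pi)\le e\,\mathbb P_\theta(\sigma)$.

Fix $\sigma$ and $v=(j,m,i)$. Let $B_{j,m}(\sigma)\le H$ be the number of layers of $\sigma$ in which $(j,m)$ is addable or removable. A pair $(\pi,z)$ producing the term $(\sigma,v)$ is determined by the ends $k'\le i\le k$ of its tower. Both ends are among the layers counted by $B_{j,m}(\sigma)$. Consequently
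$$\operatorname{Cov}_\theta(|\pi|,G)\le C\theta^{-2}\sum_\sigma\mathbb P_\theta(\sigma)\sum_{v}B_{j,m}(\sigma)^2\big(G(\sigma\cup\{v\})-G(\sigma)\big), \tag{6}$$
where $v$ runs over the cubes which can be added to $\sigma$.

Suppose that $B_{j,m}>4r$, and say $j\le m$. Each layer counted by $B_{j,m}$ has $\nu_k\in\{j,j+1\}$ on the diagonal $d=m-j$. So $2r$ consecutive layers share a value of $\nu_k$, and their particles occupy $2r$ consecutive integers in $[j,j+H]$. By Lemma 5.4,
$$\mathbb P_\theta(B_{j,m}>4r)\le(H+1)e^{-2r(r-1)}.$$
For $r=1+\lceil\sqrt{6\log(1/\theta)}\rceil$ this is $O(\theta^{11})$.

The terms of (6) with $B_{j,m}\le4r$ contribute $O(\theta^{-2}r^2)\,\mathcal D_\theta(G)$. Since $G$ depends on $O(\theta^{-3})$ cubes, the other terms contribute $O(\theta^{-2}\theta^{-3}H^2\theta^{11})=O(\theta^4)$. ∎

## 6. Cooling of a low mound

Let $\Lambda$ and $W$ be disjoint finite sets of cubes of positive level. The *process on $\Lambda$ with source $W$* is the following continuous-time process on subsets $X\subseteq\Lambda$. The present cubes are those of $X\cup W\cup I_0$, and the rules (A) and (R) are attempted at the cubes of $\Lambda$ only. We show that a small source cannot sustain a wide mound.

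**Proposition 6.1.** *There are absolute constants $\varepsilon\in(0,1/200]$ and $C_0$ with the following property. Let $\ell\ge1/\varepsilon$ be an integer. Suppose that all cubes of $\Lambda\cup W$ have level at most $\varepsilon\ell$, that $\|x\|\le2\ell$ on $\Lambda$, and that $\|x\|\le\varepsilon\ell$ on $W$. Start the process from $X=\Lambda$. With probability at least $1/2$, at time $t_*=C_0\ell^2\log\ell$ every $x\in X$ satisfies $\|x\|<\ell/10$.*

The proof uses the measures $\mathbb P_\theta$ with a slowly varying $\theta$. A time-dependent volume tilt was used in [1], where the tilted limit shapes serve as barriers on mesoscopic scales. Here we work with the measures themselves. As in the censoring inequality of Peres and Winkler [15], monotonicity makes every flip contribute with the same sign.

*Proof.* Use the coordinates $(a,b,h)=(x_1,\ x_1+x_2,\ x_1+x_2+x_3)$. We have $|a|,|b|\le3\ell$ on $\Lambda$ and $|a|,|b|\le\ell/100$ on $W$.

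We show that, with probability $1-O(1/\ell)$, no cube of $X$ has $a\ge\ell/10$ at time $t_*$. The implied constants will not depend on $\varepsilon$. The argument is symmetric in $a$ and $b$, and $x_3\le-\ell/10$ implies $b\ge\ell/10$. Permuting $x_1,x_2,x_3$ then covers all six inequalities $\pm x_i\ge\ell/10$. As $\ell\ge1/\varepsilon$, the proposition follows for small $\varepsilon$.

Fix a small $\kappa\in(0,1)$ and define $\beta$ by $e^{-\kappa\beta}=3.95\kappa$. For $\kappa$ small enough we have $\beta\ge5$ and
$$e^{-3.99\kappa}+e^{-(\beta-1)\kappa}<1<e^{-3.9\kappa}+e^{-(\beta+3)\kappa}. \tag{7}$$
Indeed, the outer expressions equal $1-0.04\kappa+O(\kappa^2)$ and $1+0.05\kappa+O(\kappa^2)$. Put $H=\lfloor\varepsilon\ell\rfloor$, and regard the elements of $\mathcal P$ as sets of cubes through
$$(j,m,k)=(4\ell-a,\ \lfloor\beta\ell\rfloor-b,\ H-h).$$
All cubes of $\Lambda$ then have $j,m\in[\ell,(\beta+3)\ell]$.

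**Claim 1.** *For small $\varepsilon$, each of the following events has probability at least $1-\ell^{-10}$:*

1. *$\pi\cap\Lambda=\emptyset$, when $\theta=1/\ell$;*
2. *$\pi\cap W=\emptyset$, for any given $\theta\in[\kappa/\ell,1/\ell]$;*
3. *$\pi$ contains all cubes of $\Lambda$ with $a\ge\ell/10$, when $\theta=\kappa/\ell$.*

*Proof.* The first item is Lemma 5.3 with $s=t=1$. The cubes of $W$ have $j\ge3.99\ell$ and $m\ge(\beta-1)\ell$. So Lemma 5.3 and (7) give the second item for $\theta=\kappa/\ell$, and monotonicity in $\theta$ gives it for larger $\theta$. The cubes in the third item have $j\le3.9\ell$ and $m\le(\beta+3)\ell$, and we use Lemma 5.3 and (7) again. ∎

Let $G_t(\pi)$ be the probability that the process started from $\Lambda\setminus\pi$ has no cube with $a\ge\ell/10$ at time $t$. This function depends only on $\pi\cap\Lambda$. It is increasing in $\pi$ by Lemma 3.1.

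**Claim 2.** *We have $\mathbb E_\theta\,\partial_tG_t\ge(1-q)\,\mathcal D_\theta(G_t)-2|\Lambda|\,\mathbb P_\theta(\pi\cap W\ne\emptyset)$.*

*Proof.* Suppose first that $\pi\cap W=\emptyset$, and put $X=\Lambda\setminus\pi$. Let $J$ consist of $I_0$ and the cubes of $\mathbb N\times\mathbb N\times\{0,\dots,H-1\}$ outside $\pi$. Then $J$ contains $X\cup W\cup I_0$, and it is a down-set for the coordinatewise order on $(a,b,h)$. In these coordinates the vectors $e_1,e_2,e_3$ are $(1,1,1)$, $(0,1,1)$, $(0,0,1)$. The neighbours of a cube differ from it by $\pm(1,0,0)$, $\pm(0,1,0)$, and $\pm(1,1,0)$. Thus each cube has three larger and three smaller neighbours.

Let $v\in\Lambda\setminus\pi$ with $\pi\cup\{v\}\in\mathcal P$. Then $v$ is maximal in $J$. Hence the cubes $v+e_i$ and the three larger neighbours are absent, and (R) allows us to remove $v$ from $X$.

Now let $v\in\Lambda\cap\pi$, and suppose that (A) allows us to add $v$ to $X$. As $v\notin J$, its three larger neighbours are absent. So its three smaller neighbours are present, as is $v-e_3$. All three immediate predecessors of $v$ thus lie in $J$, which means that $\pi\setminus\{v\}\in\mathcal P$.

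Since $G_t$ is increasing, the backward Kolmogorov equation now gives
$$\partial_tG_t(\pi)\ge\sum_{\substack{v\in\Lambda\setminus\pi\\ \pi\cup\{v\}\in\mathcal P}}\big(G_t(\pi\cup\{v\})-G_t(\pi)\big)-\sum_{\substack{v\in\Lambda\cap\pi\\ \pi\setminus\{v\}\in\mathcal P}}\big(G_t(\pi)-G_t(\pi\setminus\{v\})\big).$$
For arbitrary $\pi$, both sides are at most $|\Lambda|$ in absolute value. The first sum has expectation $\mathcal D_\theta(G_t)$. The second has expectation $q\,\mathcal D_\theta(G_t)$, because $\mathbb P_\theta(\pi)=q\,\mathbb P_\theta(\pi\setminus\{v\})$. ∎

Let $\theta(t)$ decrease linearly from $1/\ell$ to $\kappa/\ell$ on $[0,t_*]$, and put
$$f(t)=\mathbb E_{\theta(t)}G_{t_*-t}.$$
We have $|\theta'|\le1/(\ell t_*)$, $1-q\ge\kappa/(2\ell)$, and $|\Lambda|=O(\ell^3)$. For small $\varepsilon$, Proposition 5.1 applies with $s_0=\kappa$ and $s_1=\beta+3$. Together with (2) and the two claims, it yields
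$$f'(t)\le\left(\frac{C\ell^2\log\ell}{\ell\,t_*}-\frac{\kappa}{2\ell}\right)\mathcal D_{\theta(t)}(G_{t_*-t})+O(\ell^{-4})$$
with an absolute constant $C$. Choose $C_0\ge2C/\kappa$, so that the first term is non-positive. Then $f(0)\ge f(t_*)-O(1/\ell)$.

By Claim 1, we have $f(t_*)\ge1-\ell^{-10}$ and $f(0)\le G_{t_*}(\emptyset)+\ell^{-10}$. Therefore $G_{t_*}(\emptyset)\ge1-O(1/\ell)$, as required. ∎

## 7. Cooling in arbitrary domains

In view of (1), the next proposition completes the proof of Theorem 2.4.

**Proposition 7.1.** *There is an absolute constant $C$ such that $\mathbb E\,\tau\le Cn\log n$ for every domain with $n$ tiles and every initial tiling.*

If $D$ has diameter $O(\sqrt n)$, then Proposition 6.1 with an empty source is enough. A general domain may be long and branched, and we need a geometric lemma.

Call a finite set $U$ of sites *filled* if its complement in the lattice of sites is connected. A cycle in a filled set $U$ encloses only sites of $U$. It is therefore a sum, modulo $2$, of triangles with vertices in $U$. All distances and diameters below are taken in the norm $\|\cdot\|$.

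**Lemma 7.2.** *For each $\eta\in(0,1/200]$ there is $c>0$ with the following property. For every non-empty filled set $U$ there are a subset $S\subseteq U$, a site $p$, and an integer $\ell\ge1/\eta$ such that*

1. *$S$ lies within distance $\ell$ of $p$, and $|S|\le(\eta\ell)^2$;*
2. *each site of $U\setminus S$ adjacent to $S$ lies within distance $\eta\ell$ of $p$;*
3. *at least $c\ell^2$ sites of $S$ are at distance at least $\ell/6$ from $p$.*

*Proof.* We use only the above property of cycles, so we may replace $U$ by one of its components. Put $\zeta=\eta^3$, and call a non-empty connected set *thin* if it has at most $\zeta\Delta^2$ sites, where $\Delta$ is its diameter. A thin set has $\Delta\ge1/\zeta$.

Suppose first that $U$ is not thin, and let $\Delta$ be its diameter. Then $\zeta(\Delta+1)^2/4\le|U|\le(\Delta+1)^2$. We may take $S=U$, $\ell=\lceil(\Delta+1)/\eta\rceil$, and any $p$ at distance $\lfloor\ell/2\rfloor$ from a site of $U$.

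Assume from now on that $U$ is thin. Call a connected set $E\subseteq U$ an *ear* if it has a non-empty connected subset $Q$, with $|Q|\le(\eta/2)\operatorname{diam}E$, such that no site of $E\setminus Q$ is adjacent to $U\setminus E$. The set $U$ is itself an ear, with $Q$ a single site. Choose a thin ear $E$ of least diameter $\Delta$, together with its subset $Q$.

Put $g=\lfloor\Delta/100\rfloor$, and let $\Gamma$ be the set of sites with $x_1\equiv s$ or $x_2\equiv s\pmod g$. By averaging, we can choose $s$ so that
$$|\Gamma\cap E|\le2|E|/g\le300\zeta\Delta\le\eta\Delta/100 .$$
Let $Y=Q\cup(\Gamma\cap E)$. We call the components of $Y$ *cuts* and those of $U\setminus Y$ *pieces*. Join a cut and a piece by an edge if they contain adjacent sites.

**Claim 3.** *The resulting graph is a tree.*

*Proof.* It is connected because $U$ is. Any cycle in it is the image of a closed walk in $U$, and this walk is a sum of triangles modulo $2$. The image of a triangle uses either no edge or one edge twice. So the image of the walk vanishes modulo $2$, and cannot be a cycle. ∎

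Root the tree at the cut $Y_0$ containing $Q$. This cut has at most $\eta\Delta$ sites, and every other cut has at most $\eta\Delta/100$. A piece not contained in $E$ is disjoint from $E$ and adjacent only to $Y_0$. We discard these pieces. The remaining ones avoid $\Gamma$, and so have diameter at most $2g-4$.

The *branch* of a cut is the union of that cut and all its descendants. A branch is connected, and it is adjacent to the rest of $U$ only through its cut. Call a cut *large* if its branch has diameter at least $\Delta/50$. The root is large, since its branch is $E$.

**Claim 4.** *Suppose that a site lies in the branch of a cut $Y'$, but in no branch of a large cut strictly below $Y'$. Then it is within distance $\Delta/25$ of $Y'$.*

*Proof.* The site lies in $Y'$, in a piece adjacent to $Y'$, or in a branch of diameter less than $\Delta/50$ adjacent to such a piece. Its distance to $Y'$ is thus at most $\Delta/50+2g-2$. ∎

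Choose $p_0\in Y_0$, and a site $z\in E$ at distance at least $\Delta/2$ from $p_0$. Let $Y_1$ be the lowest large cut whose branch contains $z$. By Claim 4, some $p_1\in Y_1$ satisfies $\|p_0-p_1\|\ge0.46\Delta$. In particular $Y_1\ne Y_0$.

Let $Y_2$ be a large cut, equal to or below $Y_1$, with no large cut strictly below it. Let $E_2$ be its branch. Using Claim 4 again, we get
$$\Delta/50\le\operatorname{diam}E_2\le2\Delta/25+|Y_2|\le\Delta/10 .$$
Since $|Y_2|\le\eta\Delta/100$, the set $E_2$ is an ear. By the choice of $E$ it is not thin, so $|E_2|\ge\zeta\Delta^2/2500$.

As $1/6+1/10+1/6<0.46$, there is $i\in\{0,1\}$ such that $p_i$ is at distance at least $\Delta/6$ from $E_2$. Take $p=p_i$ and $\ell=\Delta$, and let $S$ be the branch of $Y_i$. The first property holds because $p\in S\subseteq E$ and $E$ is thin. The second holds because $Y_i$ is connected and has at most $\eta\ell$ sites. The third holds because $E_2\subseteq S$. ∎

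*Proof of Proposition 7.1.* We say that a tiling is *confined* to a set $U$ of sites if no site outside $U$ is present in it, or in any tiling reachable from it by allowed flips.

Initially the tiling is confined to the set $U_0$ of sites whose hexagons lie in $D$, and $|U_0|\le n/3$. This set is filled. Indeed, a finite component of its complement would be surrounded by a cycle in $U_0$, and since $D$ is simply connected, the hexagons of that component would lie in $D$.

**Claim 5.** *For each non-empty filled $U\subseteq U_0$ there is a filled proper subset $U'\subset U$ with the following property. Started from any tiling confined to $U$, the process becomes confined to $U'$ in expected time $O(|U\setminus U'|\log n)$.*

*Proof.* Take $\varepsilon$ from Proposition 6.1, and apply Lemma 7.2 with $\eta=\varepsilon/4$. After a translation preserving levels, we may assume $p=(0,0,1)$. Put
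$$S'=\{y\in S:\|y\|\ge\ell/10\},\qquad U'=U\setminus S'.$$
Then $|S'|\ge c\ell^2$. Moreover, each site of $U\setminus S$ adjacent to $S$ has norm at most $\eta\ell+1<\ell/10$. Hence every site of $U'$ adjacent to $S'$ has norm less than $\ell/10$.

This has two consequences. Let $y\in S'$, say with $|y_i|\ge\ell/10$. First, walk from $y$ along a line on which $|y_i|$ increases. The first site outside $S'$ is then outside $U$, which shows that $U'$ is filled. Second, only two neighbours of $y$ have a smaller value of $|y_i|$, so $y$ has at most two neighbours in $U'$. By (A), once all sites of $S'$ are absent at the same time, the tiling is confined to $U'$.

Let $\Lambda$ be the set of cubes of positive level whose shadows lie in $S$. Since $|S|\le(\eta\ell)^2$, these cubes have level at most $\sqrt2\,\eta\ell$, and so norm at most $2\ell$. Let $W$ be the set of cubes outside $\Lambda$ with level in $[1,\varepsilon\ell]$ and norm at most $\varepsilon\ell$.

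Consider a present cube $x'\notin\Lambda$ of positive level which is relevant to some $x\in\Lambda$. Its shadow is a connected subset of $U$ which meets $S$ or is adjacent to it, but is not contained in it. The shadow therefore contains a site of $U\setminus S$ adjacent to $S$. It follows that
$$h(x')\le\sqrt2\,\eta\ell+1\le\varepsilon\ell,\qquad \|x'\|\le\eta\ell+1+\sqrt2\,\eta\ell\le\varepsilon\ell .$$
Thus $x'\in W$.

Run the process on $\Lambda$ with source $W$ from $X=\Lambda$, using the same clocks as the cooling process. By the previous paragraph and Lemma 3.1, we have $I(t)\cap\Lambda\subseteq X(t)$ at all times. By Proposition 6.1, all sites of $S'$ are absent at time $t_*$ with probability at least $1/2$. This bound does not depend on the starting tiling, so after a failure we may try again. The expected time needed is at most $2C_0\ell^2\log\ell$. Since $c\ell^2\le|S'|\le n$, this is $O(|S'|\log n)$. ∎

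We apply Claim 5 repeatedly, starting from $U_0$. After expected time $O(|U_0|\log n)=O(n\log n)$, the tiling is confined to the empty set. From then on no cube of positive level is present. By the symmetry of Section 3, after a further expected time $O(n\log n)$ all cubes of non-positive level are present. The tiling is then $I_0$. ∎

## 8. Conclusions and open problems

We have shown that the cooling time of a hexagonal domain has exponent $2$, and that no domain has a larger exponent. The two logarithms in Theorem 2.4 have different origins. In the lower bound, the logarithm is the cost of specifying the time and place of each strict flip. In the upper bound, it is the square of the length of the longest tower that we allow for in (6). The simulations in [9] show neither factor, and the exact form of the conjecture remains open.

**Open Problem 1** ([9]). Is $\widehat T(D)=\Theta(n^2)$ for hexagonal domains?

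Fernique and Regnault also conjectured that a uniformly random tiling of a hexagonal domain cools in $\Theta(n^{3/2})$ expected steps. An upper bound close to this would require showing that the number of allowed flips decays with time, whereas in (1) we simply bound it by $n$.

**Open Problem 2.** Determine the exponent of the expected number of steps when the initial tiling is uniformly random.
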